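\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\vf}{\varphi}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title[An elementary proof of Tucker's Conjecture]
{Asymmetric coloring of locally finite graphs:\\
an elementary proof of Tucker's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a graph is \emph{asymmetric} if the identity is the
only automorphism that preserves it. A graph has \emph{infinite motion} if
each of its other automorphisms moves infinitely many vertices. Babai proved
Tucker's conjecture that two colors suffice for an asymmetric coloring of any
connected locally finite graph with infinite motion. His proof relies on the
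Classification of Finite Simple Groups. We give a short, self-contained proof
of this theorem, and of Babai's more general theorem on inverse limits, using
only elementary group theory. The new ingredient is a direct argument showing
that if a finite permutation group maps onto a nonabelian simple group, then
some setwise stabilizer does not.
\end{abstract}

\maketitle

\section{Introduction}

Call a subset of the domain of a permutation group \emph{asymmetric} if its
setwise stabilizer is trivial. Such a subset is the same thing as an
\emph{asymmetric 2-coloring}. For a graph, the group in question is the
automorphism group, acting on the vertices. The graph is \emph{locally finite}
if all its degrees are finite, and it has \emph{infinite motion} if the
identity is its only automorphism of finite support. The following statement
was conjectured by Tucker~\cite{tucker} in 2011 and proved by
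Babai~\cite[Theorem~1.1]{babai} in 2021.

\begin{theorem}[Infinite motion]\label{thm:main}
Every connected locally finite graph with infinite motion has an asymmetric
set of vertices.
\end{theorem}

Babai derives it from a theorem on permutation groups
\cite[Theorem~1.2]{babai}, which we state in the form given by
Lehner~\cite{lehner-lc}.

\begin{theorem}[Inverse limits]\label{thm:limit}
Let $\Omega$ be the disjoint union of finite sets $\Omega_0,\Omega_1,\dots$,
each invariant under the group $G\le\sym(\Omega)$. Assume, for every $i$, that
each element of $G$ fixing $\Omega_{i+1}$ pointwise also fixes $\Omega_i$
pointwise. Then $\Omega$ has a $G$-asymmetric subset.
\end{theorem}

The hypothesis is met by the inverse limit of any sequence of groups
$G_i\le\sym(\Omega_i)$, since the $(i+1)$-st coordinate of an element of the
limit determines the $i$-th.

We prove both theorems from first principles. In particular, we avoid the
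Classification of Finite Simple Groups (CFSG), as requested in
\cite[Sec.~16, Problem~1]{babai}. The gain comes mainly from a new proof of
the key finite result \cite[Theorem~1.3]{babai}. Here $G_\Delta$ is the setwise
stabilizer of $\Delta$.

\begin{theorem}[Simple images]\label{thm:simple}
If $\Omega$ is finite and $\vf$ maps $G\le\sym(\Omega)$ homomorphically onto
a nonabelian simple group $T$, then $\vf(G_\Delta)\ne T$ for some
$\Delta\subseteq\Omega$.
\end{theorem}

The idea is to take for $\Delta$ the fixed points of a suitable element of
$G$ together with one of its cycles. If $G_\Delta$ still mapped onto $T$, then
a prescribed element of $T$ would act as a single cycle in some faithful
action of $T$. But an involution of $T$ cannot act as a transposition.

The second finite ingredient is \cite[Theorem~1.4]{babai}, which we prove by
one count and one induction.

\begin{theorem}[Bounded orbits]\label{thm:orbits}
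For some absolute constant $c$, every finite solvable permutation group has a
setwise stabilizer with no orbit longer than $c$.
\end{theorem}

Let $G\le\sym(\Omega)$ with $\Omega$ finite. We call an epimorphism
$\vf:G\onto H$ \emph{robust} if $\vf(G_\Delta)=H$ for all
$\Delta\subseteq\Omega$. For example, the sign map of $S_n$ is robust for
$n\ge3$. Theorems~\ref{thm:simple} and~\ref{thm:orbits} are used only through
the following consequence.

\begin{theorem}[Robust chains]\label{thm:chain}
There is an absolute constant $\ell$ such that $H_0=1$ whenever
$H_\ell\onto\cdots\onto H_1\onto H_0$ is a chain of robust epimorphisms of
finite permutation groups.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:history} compares our proof with earlier work, and
Section~\ref{sec:def} fixes notation. We pass from graphs to groups in
Section~\ref{sec:graphs}, and from infinite groups to robust chains in
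Section~\ref{sec:approx}. Theorems~\ref{thm:simple}, \ref{thm:orbits}
and~\ref{thm:chain} are then proved in Sections~\ref{sec:simple},
\ref{sec:orbits} and~\ref{sec:chain}. Two questions close the paper.

\section{A brief history}\label{sec:history}

Asymmetric subsets for finite primitive groups were studied by
Gluck~\cite{gluck} and by Cameron, Neumann, and Saxl~\cite{cns}.
Seress~\cite{seress} used CFSG to list the primitive groups that have none.
Tucker's conjecture was first verified under restrictions on the
growth~\cite{lehner-growth} or on the degrees~\cite{lps}. To our knowledge,
Babai's is the only previous proof of the general case. The later extensions
to locally compact groups~\cite{lehner-lc} and to list colorings~\cite{lwz}
build on Theorem~\ref{thm:limit}.

Babai's proof of Theorem~\ref{thm:simple} uses Seress's list and Schreier's
Hypothesis, separate constructions for the affine, projective and Mathieu
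groups, and a case analysis of imprimitive groups. Section~\ref{sec:simple}
replaces all of this. His proof of Theorem~\ref{thm:orbits} invokes Gluck's
theorem and the P\'alfy--Wolf bound, neither of which is needed here.
Sabatini~\cite{sabatini} showed, with computer assistance, that the best
constant in that theorem is $c=6$.

The rest of our proof owes much to these papers. The plan of going from
arbitrary groups to solvable groups, then to bounded derived length, and then
to the trivial group is Babai's. So are the arguments of
Sections~\ref{sec:graphs} and~\ref{sec:chain}, and Section~\ref{sec:approx} is
a variant of his approximation process. Section~\ref{sec:orbits} combines
Gluck's counting argument with Sabatini's induction, in which inequivalent
subsets of a block serve as colors. The overlapping cycles at the end of
Section~\ref{sec:simple} are a device going back to Jordan
(see \cite[\S13]{wielandt}).

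\section{Definitions, notation}\label{sec:def}

For $G\le\sym(\Omega)$, we write $G_x$ for the stabilizer of a point $x$ and
$G_{(\Delta)}$ for the pointwise stabilizer of a set $\Delta$. Note that
$G_{(\Delta)}$ is normal in $G_\Delta$. Two subsets, or two colorings, of
$\Omega$ are \emph{equivalent} if an element of $G$ carries one to the other.
A coloring is \emph{asymmetric} if only the identity preserves it. The
$k$-th term of the derived series is $G^{(k)}$, with $G^{(0)}=G$.

\section{Reduction of Tucker's Conjecture to Theorem~\ref{thm:limit}}
\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:limit}]
Let $X$ be the graph. Choose a vertex $x$, let $S_j$ be the finite set of
vertices at distance $j$ from $x$, and put $G=\aut(X)_x$.

Suppose $g\in G$ fixes $S_j$ pointwise. Every edge lies within one sphere or
joins consecutive spheres. Hence the permutation that agrees with $g$ on
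$S_0\cup\dots\cup S_j$ and fixes all other vertices is an automorphism. Its
support is finite, so $g$ fixes $S_0\cup\dots\cup S_j$ pointwise. Thus $G$
acts faithfully on $\Omega=S_3\cup S_5\cup\cdots$, and
Theorem~\ref{thm:limit} gives $\Gamma\subseteq\Omega$ with $G_\Gamma=1$. Put
\[
 \Delta=\Gamma\cup S_2\cup S_4\cup\cdots .
\]

Let $g\in\aut(X)_\Delta$ and $z=g(x)$, and write $N[v]$ for the closed
neighborhood of $v$. Since $N[x]$ misses $\Delta$, so does $N[z]$. Every vertex
outside $N[x]$ belongs to or has a neighbor in $S_2\cup S_4\cup\cdots$, so
$z\in N[x]$. As $N[z]$ misses $S_2$, we get $N[z]\subseteq N[x]$, and equality
holds because the two sets have the same finite size. If $z\ne x$, the
transposition of $x$ and $z$ is then an automorphism, contrary to infinite
motion. So $g\in G$. It preserves $\Delta\cap\Omega=\Gamma$, and hence $g=1$.
\end{proof}

\section{Approximation by robust chains}\label{sec:approx}

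\begin{proof}[Proof of Theorem~\ref{thm:limit} from Theorem~\ref{thm:chain}]
We refer to $\Omega_i$ as \emph{level} $i$. For $K\le G$, let $K|_i$ be the
finite group that $K$ induces on level $i$. By hypothesis, the action of an
element on any level determines its action on all lower levels.

Start with $K_{-1}=G$ and $i_0=0$. Given $K_{j-1}$ and $i_j$, consider all
finite subsets $\Delta$ of the union of the levels above $i_j$. Let $\Delta_j$
be one that minimizes the order of $(K_{j-1})_\Delta|_{i_j}$. Put
\[
 K_j=(K_{j-1})_{\Delta_j},\qquad H_j=K_j|_{i_j},
\]
and choose $i_{j+1}>i_j$ above every level that meets $\Delta_j$.

Since $K_{j+1}\le K_j$, passing from level $i_{j+1}$ to level $i_j$ defines a
homomorphism $\vf_j:H_{j+1}\to H_j$. Let $\Sigma\subseteq\Omega_{i_{j+1}}$.
No level meets two of the sets $\Delta_j$, $\Sigma$, $\Delta_{j+1}$, so the
stabilizer of their union in $K_{j-1}$ is $(K_{j+1})_\Sigma$. This group
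induces a subgroup of $H_j$ on level $i_j$, and by the minimal choice of
$\Delta_j$ it induces all of $H_j$. In other words,
$\vf_j((H_{j+1})_\Sigma)=H_j$.

So every $\vf_j$ is a robust epimorphism, and Theorem~\ref{thm:chain} shows
that $H_j=1$ for all $j$. Let $\Delta=\bigcup_j\Delta_j$. Distinct $\Delta_j$
occupy different levels, so $G_\Delta\le K_j$ for all $j$. Therefore
$G_\Delta$ is trivial on every level $i_j$, and hence on all of $\Omega$.
\end{proof}

From now on, all groups and permutation domains are finite.

\section{Simple images: Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

\begin{proof}
Suppose that $\vf:G\onto T$ is robust. Choose $t\in T$ of prime order $p$,
taking $p=2$ if $|T|$ is even.

\mn
\emph{Step 1: the set $\Delta$.}
For every $F\subseteq\Omega$, the group $\vf(G_{(F)})$ is normal in
$\vf(G_F)=T$, so it is $1$ or $T$. It is $T$ for $F=\emptyset$ and $1$ for
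$F=\Omega$. Take $F$ maximal with $\vf(G_{(F)})=T$, and pick $y\notin F$. Then
\begin{equation}\label{eq:max}
 \vf(G_{(F\cup\{y\})})=1 .
\end{equation}
Choose $g\in G_{(F)}$ with $\vf(g)=t$. Let $Y$ be the
$\langle g\rangle$-orbit of $y$, which is disjoint from $F$, and put
$\Delta=F\cup Y$.

If $h\in G_\Delta$ fixes $F$ pointwise, then $h(y)=g^j(y)$ for some $j$.
Applying~\eqref{eq:max} to $g^{-j}h$ gives $\vf(h)=t^j$. Thus
\begin{equation}\label{eq:drop}
 \vf(G_\Delta)=T,\qquad\text{while}\qquad
 \vf(G_\Delta\cap G_{(F)})=\langle t\rangle\ne T .
\end{equation}

\mn
\emph{Step 2: $t$ acts as a cycle.}
Starting from $G_\Delta$, fix the points of $F$ one at a time.
By~\eqref{eq:drop}, at some moment the image ceases to be $T$. So there are
$E\subseteq F$ and $z\in F$ such that $D=G_\Delta\cap G_{(E)}$ satisfies
\[
 \vf(D)=T,\qquad \vf(D_z)\ne T .
\]
Note that $g\in D$. Let $N=D\cap\ker\vf$, and let $\Lambda$ be the set of
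$N$-orbits contained in the $D$-orbit of $z$. These are subsets of $\Delta$.
The group $T\cong D/N$ acts transitively on $\Lambda$, and the stabilizer of
the $N$-orbit of $z$ is $\vf(D_z)\ne T$. Since $T$ is simple, the action is
faithful.

The element $t$ acts on $\Lambda$ as $g$ does. It fixes each member of
$\Lambda$ that meets $F$, in particular the one containing $z$. The remaining
members lie inside $Y$, so $\langle g\rangle$ permutes them transitively.
Hence $t$ acts on $\Lambda$ as a single $p$-cycle, with at least one fixed
point.

\mn
\emph{Step 3: parity.}
If $|T|$ is even, then $t$ acts as a transposition. The elements acting as
even permutations form a subgroup of index $2$ in $T$, a contradiction.

It remains to exclude odd $|T|$. The Feit--Thompson Theorem would do this, but
there is a direct argument. Let $\Sigma\subsetneq\Lambda$ be the support of
$t$. The conjugates of $t$ generate the transitive group $T$, so some conjugate
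$t'$ does not preserve $\Sigma$. The support of $t'$ then meets both $\Sigma$
and its complement. Therefore $\langle t,t'\rangle$ is transitive on the union
$U$ of the two supports, and $p<|U|<2p$.

Take $u\in U\setminus\Sigma$ and $v\in\Sigma$, and consider the
$\langle t,t'\rangle$-orbit of the ordered pair $(u,v)$. Powers of $t$ give
$p$ pairs in this orbit with first entry $u$. By transitivity, the orbit has
at least $p|U|>\binom{|U|}{2}$ members, so it contains some pair along with its
reverse. Thus an element of $T$ interchanges two points of $\Lambda$. Its order
is even, a contradiction.
\end{proof}

\section{Bounded orbits: Proof of Theorem~\ref{thm:orbits}}\label{sec:orbits}

\begin{lemma}[Counting]\label{lem:count}
There is an integer $m\ge2$ such that every solvable primitive group $P$ of
degree $r\ge m$ has at least $m$ pairwise inequivalent asymmetric subsets.
\end{lemma}

\begin{proof}
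A minimal normal subgroup of $P$ is elementary abelian and transitive, hence
regular. This identifies the domain with a vector space $\mathbb F_p^{\,d}$ on
which $P$ acts by affine maps. So $|P|\le r^{d+1}\le r^{1+\log_2r}$.

The fixed points of a non-identity element lie in a proper affine subspace, so
there are at most $r/2$ of them. Such an element has at most $3r/4$ cycles and
preserves at most $2^{3r/4}$ subsets. The number of equivalence classes of
asymmetric subsets is therefore at least
\[
 \frac{2^r-|P|\,2^{3r/4}}{|P|}\ \ge\ \frac{2^r}{r^{1+\log_2r}}-2^{3r/4}.
\]
Choose $m\ge2$ so that the right-hand side is at least $r$ for all $r\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Put $c=m^2$, and call a subset \emph{good} if its stabilizer has no orbit
longer than $c$. If we choose, in each orbit of $G$, a subset that is good for
the group induced there, the union is good for $G$. So it suffices to prove the
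following by induction on $n$:
\begin{quote}
\emph{A transitive solvable group $G$ of degree $n$ has at least
$\min(n+1,m)$ pairwise inequivalent good subsets.}
\end{quote}

If $n\le c$, all subsets are good, and we take one of each size. Let $n>c$.
Choose a $G$-invariant partition into $r\ge2$ blocks with $r$ as small as
possible, allowing singleton blocks. The group $P$ induced on the set of blocks
is primitive. Let $B$ be a block, and put $b=|B|=n/r$ and $s=\min(b+1,m)\ge2$.
By induction, the transitive group induced by $G_B$ on $B$ has pairwise
inequivalent good subsets $A_1,\dots,A_s$.

For each block $C$, choose $g_C\in G$ with $g_C(B)=C$. To a coloring $\gamma$
of the set of blocks with colors $1,\dots,s$ we associate the set
\[
 \Delta_\gamma=\bigcup_C g_C(A_{\gamma(C)}).
\]
Since the $A_i$ are inequivalent under $G_B$, any element of $G$ that carries
$\Delta_\gamma$ to $\Delta_\delta$ also carries $\gamma$ to $\delta$. So
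inequivalent colorings give inequivalent sets. Moreover, if $\gamma$ is
$P$-asymmetric, then the stabilizer of $\Delta_\gamma$ preserves each block $C$
and its subset $g_C(A_{\gamma(C)})$. In that case $\Delta_\gamma$ is good.

We thus need only $m$ pairwise inequivalent $P$-asymmetric colorings $\gamma$.
If $r\ge m$, Lemma~\ref{lem:count} supplies them using two colors. If $r<m$,
then $b>m$ and $s=m$, and we give the $r$ blocks distinct colors. The set of
colors used can be chosen in $\binom mr\ge m$ ways, and different choices give
inequivalent colorings.
\end{proof}

\section{From robustness to asymmetry: Proof of Theorem~\ref{thm:chain}}
\label{sec:chain}

\begin{obs}\label{obs:derived}
If $\vf:G\onto H$ is robust, then so is its restriction
$G^{(k)}\onto H^{(k)}$, for every $k\ge0$.
\end{obs}

\begin{proof}
The group $(G^{(k)})_\Delta$ contains $(G_\Delta)^{(k)}$, whose image is
$H^{(k)}$.
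\end{proof}

\begin{lemma}\label{lem:three}
Let $\vf:G\onto H$ be robust, and let $c$ be as in Theorem~\ref{thm:orbits}.
\begin{itemize}
\item[(a)] $H$ is solvable.
\item[(b)] If $G$ is solvable, then $H^{(c!)}=1$.
\item[(c)] If $G^{(k+1)}=1$, then $H^{(k)}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise some $H^{(k)}$ is nontrivial and perfect, so it maps onto a
nonabelian simple group $T$. By Obs.~\ref{obs:derived}, the composite map
$G^{(k)}\onto T$ is robust. This contradicts Theorem~\ref{thm:simple}.

(b) Take $\Delta$ such that $G_\Delta$ has no orbit longer than $c$. On each
orbit, $G_\Delta$ induces a solvable group of order at most $c!$, and hence of
derived length at most $c!$. The same bound on the derived length holds for
$G_\Delta$ and for its image $H$.

(c) The group $A=G^{(k)}$ is abelian. Let $\Delta$ consist of one point from
each $A$-orbit. An element of $A_\Delta$ fixes these points and commutes with
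$A$, so it fixes all points. By Obs.~\ref{obs:derived},
$H^{(k)}=\vf(A_\Delta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Take $\ell=c!+2$. By Lemma~\ref{lem:three}(a), $H_{\ell-1}$ is solvable. By
(b), $H_{\ell-2}$ has derived length at most $c!$. By (c), each of the
remaining $c!$ epimorphisms lowers this bound by one. So $H_0=1$.
\end{proof}

Theorems~\ref{thm:limit} and~\ref{thm:main} now follow by
Sections~\ref{sec:approx} and~\ref{sec:graphs}.

\section{Open problems}

\begin{enumerate}
\item Is the image of a robust epimorphism always abelian? We know of no
counterexample. A positive answer would give $\ell=2$ in
Theorem~\ref{thm:chain}, which is best possible in view of the sign map.
\item Babai asks whether the set $\Delta$ in Theorem~\ref{thm:simple} can be
chosen of bounded size \cite[Sec.~16, Problem~2(b)]{babai}. Our argument gives
no such bound.
\end{enumerate}

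\end{document}
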